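\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{deflemma}[definition]{Definition-Lemma}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Mirror symmetry for linear free divisors attached to quivers}
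\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Frobenius manifold of a generic linear form on the Milnor fibre of any quiver linear free divisor, taken with the primitive form of lowest spectral number, is the big orbifold quantum cohomology of a weighted projective space. The weights are read off from the root system of the quiver. On the level of Brieskorn lattices the result holds for all real Schur roots and all semi-invariants defining the discriminant.
\end{abstract}

\section{Introduction}

This paper identifies the mirror partners of the linear free divisors which come from quivers. Let $D=h^{-1}(0)\subset\dC^n$ be a reductive linear free divisor and $f$ a generic linear form. De Gregorio, Mond and Sevenheck \cite{dGMS} constructed Frobenius structures on the base of the semi-universal unfolding of the restriction of $f$ to a Milnor fibre $D_t=h^{-1}(t)$. For the normal crossing divisor one obtains the quantum cohomology of $\dP^{n-1}$. To our knowledge, no interpretation by Gromov--Witten invariants has been given in any other case. Sevenheck \cite[section 4]{Se1} noticed that the spectrum always contains a block of consecutive integers, which resembles the untwisted sector of an orbifold. He also pointed out an apparent obstruction: zero is in general not a spectral number.

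We show that the orbifold exists for the main class of examples, the discriminants in representation spaces of quivers \cite{BM}, whether the quiver is of finite, tame or wild type. Let $\alpha$ be the dimension vector, $\langle\,,\rangle$ the Euler form, $(\,,)$ its symmetrization and $r_\alpha$ the reflection in $\alpha$. For each positive root $\beta$ which is made negative by $r_\alpha$ and for which
$$
w_\beta=\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle
$$
is positive, take $(\alpha,\beta)$ copies of $w_\beta$. This gives $N=\sum_i\alpha_i-1$ weights with sum $n$. Our main result, theorem \ref{thm:main}, says that the Frobenius manifold of $f_{|D_t}$ is the big quantum cohomology of the weighted projective space $\dP(w)$.

The dimension $N-1$ of the mirror is usually much smaller than the dimension $n-1$ of the Milnor fibre. The spectrum is shifted by half of the difference, which accounts for the missing zero, and Sevenheck's block is indeed the untwisted sector. For instance, the discriminant of degree $118$ attached to the quiver $E_8$, oriented towards the branch vertex, is mirror to $\dP(1^7,3^8,5^6,7^4,9^2,11)$. Some restriction on $D$ is necessary: the discriminant of binary cubics is not mirror to any compact orbifold.

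The proof has three steps. In section \ref{sec:lattices} we deduce from a form of the main theorem of \cite{Se1} (see also \cite{Se2}) that the Brieskorn lattice over $t\neq0$ depends only on the roots of the Bernstein polynomial modulo $\dZ$. In section \ref{sec:quivers} we determine these classes for quivers. Here we build on the castling transformations of Sato and Kimura \cite{SK}, which L\H{o}rincz \cite{Lo} used to compute Bernstein polynomials recursively for Dynkin and extended Dynkin quivers. Castling is possible only at sinks and sources. To reach all real Schur roots we work with algebras of differential operators, which do not depend on the orientation. This idea goes back to \cite{Kac} and \cite{CBH}, and quantized reflections appear in \cite{BL}. In section \ref{sec:mirror} we compare the result with weighted projective spaces, following Douai and Sabbah \cite{DS2} and Mann \cite{Ma} and using the theorem of Coates, Corti, Lee and Tseng \cite{CCLT}. Section \ref{sec:examples} contains examples, and a formula for the spectrum at zero of the logarithmic Brieskorn lattice which answers the closing question of \cite{Se1}.

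\section{Brieskorn lattices and good bases}
\label{sec:lattices}

We allow non-reduced equations, so that linear free divisors and monomials can be treated together. Throughout, $V=\dC^n$.

\begin{deflemma}[\cite{SK}, {\cite[chapter 2]{Ki}}, \cite{Gy}, \cite{Kas}]
Let $G\subset\Gl(V)$ be connected and reductive of dimension $n$, with an open orbit $U$. Then $D=V\setminus U$ is the zero set of the determinant of the infinitesimal action $\fg\to V$. It is a reductive linear free divisor if this determinant is reduced. Let $h$ be any semi-invariant polynomial with zero set $D$. It is homogeneous, of degree $d$ say.

There is a semi-invariant $h^*$ of degree $d$ on $V^*$ with the inverse character, and $\{h^*\neq0\}$ is an open orbit. Its elements are called generic linear forms. The logarithmic differential of $h$ maps $U$ onto this orbit. Moreover
\begin{equation}\label{eq:b}
h^*(\partial)h^{s+1}=b(s)h^s,\qquad b(s)=b_0\prod_{i=0}^{d-1}(s+1+a_i),
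\end{equation}
where $b_0\neq0$, the $a_i$ are rational, and $b/b_0$ is the Bernstein polynomial $b_h$.
\end{deflemma}

For a linear free divisor we always take $h$ reduced, so that $d=n$. We fix a generic $f$ and regard $h$ as a map $U\to T=\Spec\dC[t,t^{-1}]$. Let $\omega=dx_1\wedge\ldots\wedge dx_n/dh$, and let $E$ be the Euler field.

\begin{definition}[\cite{dGMS}, \cite{Se1}]
The family of Brieskorn lattices of $(h,f)$ is
$$
G_0=G_0(h,f)=\Omega^{n-1}_{U/T}(U)[\theta]\big/(\theta\,\mathrm{d}-\mathrm{d}f\wedge)\,\Omega^{n-2}_{U/T}(U)[\theta].
$$
Writing $\Theta=\theta t\nabla_t$, its connection is given for $p\in\dC[U]$ by
$$
\theta^2\nabla_\theta[p\omega]=[fp\omega],\qquad
\Theta[p\omega]=\tfrac1d\big[\big(\theta(Ep+(n-d)p)-fp\big)\omega\big].
$$
\end{definition}

We grade $G_0$ by $\deg x_i=\deg\theta=1$ and $\deg\omega=n-d$. For $m$ homogeneous we have
\begin{equation}\label{eq:hom}
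\theta^2\nabla_\theta m=\deg(m)\,\theta m-d\,\Theta m .
\end{equation}
Thus $(G_0,\nabla)$ is determined by its structure of graded module over the ring $\cR=\dC[\theta,t,t^{-1}]\langle\Theta\rangle$, in which $\theta$ is central and $\Theta t=t(\Theta+\theta)$. For linear free divisors the next statement is a form of the main theorem of \cite{Se1}. The proof uses the same integration by parts.

\begin{proposition}\label{prop:cyclic}
The elements $\Theta^k\omega$, $0\le k<d$, form a $\dC[\theta,t,t^{-1}]$-basis of $G_0$, and
\begin{equation}\label{eq:hyp}
\prod_{i=0}^{d-1}(\Theta-a_i\theta)\,\omega=ct\,\omega,\qquad c=(-1)^dh^*(f)/b_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi_1,\ldots,\xi_{n-1}$ be a basis of the Lie algebra $\fg_0\subset\fg$ of vector fields annihilating $h$. They trivialize the relative tangent bundle of $U/T$. Hence $G_0=L[t^{-1}]$, where
$$
L=\dC[V][\theta]\,\omega\Big/\sum_j\big(\theta(\xi_j+\dv\xi_j)-\xi_j(f)\big)\dC[V][\theta]\,\omega .
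$$
The formula for $\Theta$ also defines an operator on $L$. The linear forms $\xi_j(f)$ span the tangent space at $f$ to a level set of $h^*$. Since $h^*$ is homogeneous and $h^*(f)\ne0$, they form together with $f$ a basis of $V^*$.

Now $L$ is the top cohomology of the subcomplex $\dC[V][\theta]\otimes\bigwedge^\bullet\fg_0^*$ of the twisted relative de Rham complex. Modulo $\theta$ this is the Koszul complex of the regular sequence $(\xi_j(f))$. So $L$ has no $\theta$-torsion and $L/\theta L=\dC[f]\omega$. As $\Theta\equiv-f/d$ modulo $\theta$, the graded module $L$ is free over $\dC[\theta,\Theta]$ with basis $\omega$.

Write $t\omega=P(\theta,\Theta)\omega$ with $P$ homogeneous of degree $d$. A point $x\in U$ with $\mathrm{d}\log h(x)=f$ is a common zero of the $\xi_j(f)$, so $G_0\neq0$ and $P\neq0$. Since $tF(\theta,\Theta)\omega=F(\theta,\Theta-\theta)P\omega$, multiplication by $t$ is injective on $L$ and on $L/(\theta-1)L$. We may therefore compute $P$ in $G_1=G_0/(\theta-1)G_0$.

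Let $s$ act on $G_1$ as $-\Theta-1$, and consider the $\dC[s]$-linear map
$$
I:\dC[U][s]h^se^{-f}\to G_1,\qquad ph^se^{-f}\mapsto[p\omega].
$$
It kills $\dv(h^se^{-f}v)$ for $v=p\xi_j$ by the definition of $G_0$, and for $v=pE$ by the formula for $\Theta$. These fields span all vector fields on $U$, so $I$ kills all partial derivatives. Therefore
$$
b(s)\omega=I\big((h^*(\partial)h^{s+1})e^{-f}\big)=I\big(h^{s+1}h^*(-\partial)e^{-f}\big)=h^*(f)\,t\omega .
$$
By homogeneity this gives \eqref{eq:hyp}. In particular $cP$ is monic of degree $d$ in $\Theta$, so the $\Theta^k\omega$ with $k<d$ form a $\dC[\theta,t]$-basis of $L$.
\end{proof}

The following is the classical contiguity relation for hypergeometric equations (see \cite[chapter 3]{Katz}). What matters for us is that it does not require inverting $\theta$.

\begin{lemma}\label{lem:contig}
If $a_i'\equiv a_i$ modulo $\dZ$ for all $i$, then $G_0$ has a homogeneous $\cR$-generator which satisfies \eqref{eq:hyp} with the $a_i'$ in place of the $a_i$.
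\end{lemma}

\begin{proof}
Let $m$ be a homogeneous generator satisfying \eqref{eq:hyp}, and let $\Pi=\prod_{i>0}(\Theta-a_i\theta)$. Put $m^+=(\Theta-a_0\theta)m$ and $m^-=(ct)^{-1}\Pi m$. Then $\Pi m^+=ct\,m$ and $(\Theta-(a_0-1)\theta)m^-=m$. So $m^\pm$ are generators, and they satisfy \eqref{eq:hyp} with $a_0\pm1$ in place of $a_0$. Iterate this for all indices.
\end{proof}

\begin{deflemma}\label{def:good}
A homogeneous $\dC[\theta,t,t^{-1}]$-basis $\omega_0,\ldots,\omega_{d-1}$ of $G_0$ is called good if there are rational numbers $e_0\le\ldots\le e_{d-1}\le e_0+1$ such that $\Theta\omega_k=\omega_{k+1}+e_k\theta\omega_k$. Here we extend the indices to $\dZ$ by $\omega_{k+d}=ct\,\omega_k$ and $e_{k+d}=e_k+1$.

A good basis exists, and the $e_k$ are the $a_i$ modulo $\dZ$. It is unique up to a constant factor and a shift of the index. With $\nu_k=\deg\omega_k-d\,e_k$ we have
\begin{equation}\label{eq:good}
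\theta^2\nabla_\theta\omega_k=-d\,\omega_{k+1}+\nu_k\theta\omega_k,\qquad \nu_{k+1}\le\nu_k+1,\qquad\nu_{k+d}=\nu_k .
\end{equation}
\end{deflemma}

\begin{proof}
Let $e_0\le\ldots\le e_{d-1}$ be the fractional parts of the $a_i$. Take the corresponding generator $\omega_0$ from lemma \ref{lem:contig} and put $\omega_{k+1}=(\Theta-e_k\theta)\omega_k$. Then $\omega_0,\ldots,\omega_{d-1}$ generate a free module of rank $d$, namely $G_0$, so they form a basis. Formula \eqref{eq:good} follows from \eqref{eq:hom}.

For any good basis, the $e_k$ modulo $\dZ$ are determined by the monodromy of $G_1$ at $t=0$. So two good bases have the same $e_k$ after a shift of the index, and then they differ by a homogeneous $\cR$-linear automorphism. The connection $G_1$ is irreducible, as it has rank $d$ and slope $1/d$ at infinity. Hence the automorphism is a constant times a power of $\theta$, and so a constant.
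\end{proof}

Up to normalization, these are the solutions of the Birkhoff problem used in \cite{DS2} and \cite{dGMS}. We recall how they produce Frobenius manifolds.

\begin{theorem}[{\cite[sections 3--5]{dGMS}}, based on \cite{Sa1}, \cite{DS1}]\label{thm:dGMS}
Let $D$ be a reductive linear free divisor, fix $t\neq0$, and let $G_{0,t}$ be the fibre of $G_0$ at $t$.
\begin{enumerate}
\item The function $f_{|D_t}$ is tame, with $n$ non-degenerate critical points and distinct critical values. Its spectrum at infinity consists of the numbers $\nu_0,\ldots,\nu_{n-1}$ of a good basis.
\item There is a non-degenerate flat pairing $S:G_{0,t}\times G_{0,t}\to\theta^{n-1}\dC[\theta]$, sesquilinear with respect to $\theta\mapsto-\theta$.
\item Suppose that $S(\omega_k,\omega_l)=g_{kl}\theta^{n-1}$ with constants $g_{kl}$. Then each $\omega_j$ is a homogeneous primitive form, and defines a Frobenius structure on the base of the semi-universal unfolding of $f_{|D_t}$. Its initial data on $G_{0,t}/\theta G_{0,t}$ are the unit $\omega_j$, the metric $g$, the Euler multiplication $\omega_k\mapsto-n\,\omega_{k+1}$, and the grading in which $\omega_k$ has degree $\nu_k-\nu_j$.
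\end{enumerate}
\end{theorem}

When the Euler multiplication has distinct eigenvalues, such initial data determine the germ of a Frobenius manifold, be it analytic or formal (\cite{Du}, \cite[theorem VII.4.2]{Sa2}).

\section{Quivers and Bernstein polynomials}
\label{sec:quivers}

Let $Q$ be a finite quiver without loops, with vertex set $I$. On $\dZ^I$ we have the forms
$$
\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_{i\to j}\alpha_i\beta_j,\qquad(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle .
$$
We write $\varepsilon_i$ for the simple roots. A real root $\alpha$ defines the reflection $r_\alpha\beta=\beta-(\alpha,\beta)\alpha$, and $r_i=r_{\varepsilon_i}$.

\begin{deflemma}\label{def:roots}
Let $\alpha$ be a positive real root. There are positive roots $\alpha=\alpha^0,\alpha^1,\ldots,\alpha^\ell$ and vertices $i_l$ such that $\alpha^\ell$ is simple, $\alpha^l=r_{i_l}\alpha^{l-1}$, and $m_l:=(\alpha^{l-1},\varepsilon_{i_l})>0$. Put $\beta_l=r_{i_1}\cdots r_{i_{l-1}}\varepsilon_{i_l}$.
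\begin{enumerate}
\item We have $\sum_l m_l=\sum_i\alpha_i-1$. No $\beta_l$ is proportional to $\alpha$, and $\alpha,\beta_1,\ldots,\beta_\ell$ generate the lattice of vectors supported on the support of $\alpha$.
\item The positive roots made negative by $r_\alpha$ are $\alpha$, the $\beta_l$ and the $m_l\alpha-\beta_l$, listed without repetition. Moreover $(\alpha,\beta_l)=(\alpha,m_l\alpha-\beta_l)=m_l$.
\end{enumerate}
\end{deflemma}

\begin{proof}
Suppose that $\alpha$ is not simple. As $(\alpha,\alpha)=2$, there is a vertex $i$ with $m=(\alpha,\varepsilon_i)>0$, and $\alpha'=r_i\alpha=\alpha-m\varepsilon_i$ is a positive root. Existence and the first point follow by induction. The roots $r_{\alpha'}\varepsilon_i=\varepsilon_i+m\alpha'$ and $r_ir_{\alpha'}\varepsilon_i=m\alpha-\varepsilon_i$ are positive. So the length of $r_\alpha=r_ir_{\alpha'}r_i$ exceeds that of $r_{\alpha'}$ by two. Its inversions are therefore $\varepsilon_i$, $m\alpha-\varepsilon_i$ and the images under $r_i$ of the inversions of $r_{\alpha'}$. The second point follows by induction.
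\end{proof}

We next attach an algebra to a positive real root $\alpha$, which need not be a Schur root. We replace $Q$ by the support of $\alpha$. Let $\cD$ be the Weyl algebra of $\Rep(Q,\alpha)$, and let $G'=\prod_i\Sl(\alpha_i)$. The action of $\prod_i\Gl(\alpha_i)$ on functions maps its Lie algebra to $\cD$. Let $s_i\in\cD$ be $1/\alpha_i$ times the image of the identity of $\fgl(\alpha_i)$, and put $s(\gamma)=\sum\gamma_is_i$. Then $s(\alpha)=0$. Put
$$
X=\{\lambda\in\Hom(\dZ^I,\dZ)\mid\lambda(\alpha)=0\},\qquad\cS=\dC[s_i,\ i\in I]/(s(\alpha)).
$$
We identify $\lambda\in X$ with the character $\prod\det(g_i)^{\lambda(\varepsilon_i)}$, and $\cS$ with the ring of polynomial functions on $X$.

\begin{definition}
Let $\widetilde A(\alpha)=(\cD/\cD\fg')^{G'}$. This is an $X$-graded algebra, and $s(\gamma)a=a\,(s(\gamma)+\lambda(\gamma))$ for $a$ of weight $\lambda$. Let $A(\alpha)=\bigoplus_\lambda A_\lambda$ be its quotient by the ideal of $\cS$-torsion elements.
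\end{definition}

The Fourier transformation in the variables of one arrow identifies $\cD$ equivariantly with the Weyl algebra for the quiver in which this arrow is reversed. It respects the map $\fg'\to\cD$ and changes each $s_i$ by an integer. So $A(\alpha)$ is independent of the orientation, up to integer shifts of the $s_i$.

By a \emph{string of length $e$ in $y$} we mean a product $(y+j)(y+j+1)\cdots(y+j+e-1)$ with $j\in\dZ$.

\begin{proposition}\label{prop:algebra}
Let $\alpha$ be a positive real root and $\lambda\in X$. Then $A_0=\cS$, and $A_\lambda$ is a free $\cS$-module of rank one. The ideal $A_{-\lambda}A_\lambda\subset\cS$ is generated by a product which consists, for each $l$, of $m_l$ strings of length $|\lambda(\beta_l)|$ in $s(\beta_l)$.
\end{proposition}

We first study a single vertex. Let $W$ be a vector space of dimension $k+k'$, where $k>k'\geq0$. The ring $R=\bigoplus_eR_e$ of $\Sl(k)$-invariant polynomials on $Z=\Hom(\dC^k,W)$ is generated by the maximal minors $p_J\in R_1$. It is the homogeneous coordinate ring of a Grassmannian. Let $\delta$ act on $R_e$ by $e$. Let $B$ be the algebra of differential operators on $R$ induced by $\cD(Z)^{\Sl(k)}$, and $B_e$ its part of degree $e$.

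If $k'>0$, then $R$ is also the ring of $\Sl(k')$-invariants on $Z'=\Hom(W,\dC^{k'})$, with the action of $\Gl(W)$ on $R_e$ twisted by $\det^e$. We define $B'$ from $Z'$ in the same way. If $k'=0$, then $R=\dC[p]$, and we put $B'=\dC[p,p^{-1}]\langle\delta\rangle$. In both cases $B'$ is a domain, as it consists of differential operators on the fraction field of $R$.

\begin{lemma}\label{lem:vertex}
\begin{enumerate}
\item The kernel of $(\cD(Z)/\cD(Z)\fsl(k))^{\Sl(k)}\to B$ is $\dC[\delta]$-torsion. The same holds for $Z'$ and $B'$ if $k'>0$.
\item We have $B_e=B'_e\,q_e(\delta)$. Here $q_e=1$ for $e\geq0$, and for $e<0$ the polynomial $q_e$ is a product of $k-k'$ strings of length $|e|$ in $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p_J^*=p_J(\partial)$ and $\cM=\cD(Z)/\cD(Z)\fsl(k)$.

1. The open set $\{p_J\neq0\}$ is the product of $\Sl(k)$ and $\Spec R[p_J^{-1}]$. On it, the invariants of $\cM$ are the differential operators on the second factor. So an element $u$ of the kernel is killed by a power of each $p_J$, hence by all products of sufficiently many minors.

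By Capelli's identity \cite{We} and a Fourier transformation, $\sum_Jp_J^*p_J$ lies in the image of the enveloping algebra of $\fgl(k)$. It therefore acts on $\cM^{\Sl(k)}$ as a polynomial in $\delta$. This polynomial is non-zero, because $\sum_Jp_J^*(p_J)>0$. So an invariant element $u$ is torsion as soon as all $p_Ju$ are. We conclude by induction on the number of minors needed to kill $u$. The proof for $Z'$ is the same.

2. By the first fundamental theorem \cite{We}, the $\Sl(k)$-invariant polynomials on $T^*Z$ are generated by the symbols of $\fgl(W)$, of the $p_J$ and of the $p_J^*$. The symbol of $p_Jp_K^*$ is a polynomial in those of $\fgl(W)$. Let $\cU$ be the algebra of operators on $R$ generated by $\fsl(W)$ and $\delta$. Induction on the order shows that $B_e$ is spanned over $\cU$ by the products of $e$ minors if $e\ge0$, and by the products of $|e|$ operators $p_J^*$ if $e\le 0$. The same holds for $B'$, with the same $\cU$ and $p_J$ and with its own lowering operators $p_J^{*\prime}$. For $k'=0$ we take $p^{*\prime}=p^{-1}$.

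For $e>0$, both families of lowering operators define $\Sl(W)$-equivariant maps $R_e\to R_1\otimes R_{e-1}$. The irreducible module $R_e$ occurs once in the target, so these maps are proportional. Cayley's identity gives
$$
p_J^*(p_J^e)=e(e+1)\cdots(e+k-1)\,p_J^{e-1},
$$
and the same formula with $k'$ holds for $p_J^{*\prime}$. Hence $p_J^*=p_J^{*\prime}q(\delta)$, where $q(\delta)=(\delta+k')\cdots(\delta+k-1)$. The claim follows, with $q_e(\delta)=q(\delta)q(\delta-1)\cdots q(\delta+e+1)$ for $e<0$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:algebra}]
We use induction on $\ell$. If $\alpha$ is simple, then $X=0$ and $A=\cS=\dC$. Otherwise put $i=i_1$, $\alpha'=r_i\alpha$, $k=\alpha_i$ and $k'=\alpha_i'$, so that $k-k'=m_1$. Let $n_j$ be the number of edges between $i$ and $j$. Then $W=\bigoplus_j(\dC^{\alpha_j})^{\oplus n_j}$ has dimension $k+k'$.

We orient the quiver so that $i$ is a source for $\alpha$ and a sink for $\alpha'$. Let $\cD^\circ$ be the Weyl algebra of the arrows not incident to $i$, and let $G^\circ=\prod_{j\neq i}\Sl(\alpha_j)$. Put
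$$
C=\big((B\otimes\cD^\circ)/(B\otimes\cD^\circ)\fg^\circ\big)^{G^\circ},
$$
and define $C'$ from $B'$ in the same way. Taking invariants is exact. So by the first part of the lemma, $\widetilde A(\alpha)\to C$ is surjective with torsion kernel. The same is true of $\widetilde A(\alpha')\to C'$ if $k'>0$. If $k'=0$, then $C'=B'\otimes\widetilde A(\alpha')$.

In $B'\otimes\cD^\circ$ we have $s_i=\delta$. The parameters of $\alpha'$ are $s_j'=s_j+n_j\delta$ for $j\neq i$, and $s_i'=-\delta$ if $k'>0$. In other words, $s'(\gamma)=s(r_i\gamma)$ for $\gamma$ supported on the support of $\alpha'$. Thus $\cS=\cS'$ if $k'>0$, and $\cS=\cS'[\delta]$ if $k'=0$. An element of weight $\lambda$ has degree $e=\lambda(\varepsilon_i)$ with respect to $\delta$, and weight $\lambda\circ r_i$ with respect to $s'$.

Let $\overline C{}'$ be $C'$ modulo torsion. In both cases, the induction hypothesis shows that $\overline C{}'_0=\cS$, that $\overline C{}'_\lambda$ is free of rank one over $\cS$, and that $\overline C{}'_{-\lambda}\overline C{}'_\lambda$ is generated by a product of $m_l$ strings of length $|\lambda(\beta_l)|$ in $s(\beta_l)$ for $l=2,\ldots,\ell$.

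By the second part of the lemma, right multiplication by $q_e(\delta)$ is a bijection $B'_e\to B_e$. It commutes with $G^\circ$ and with right multiplication by $\fg^\circ$, so it induces a bijection $C'_\lambda\to C_\lambda$. Its composition with the homomorphism $C\to C'$ induced by $B\subset B'$ is right multiplication by $q_e(\delta)$. Hence $A(\alpha)$ embeds into $\overline C{}'$, and
$$
A_\lambda=\overline C{}'_\lambda\,q_e(\delta),\qquad
A_{-\lambda}A_\lambda=\overline C{}'_{-\lambda}\overline C{}'_\lambda\;q_{-e}(\delta+e)\,q_e(\delta).
$$
The last two factors together consist of $m_1$ strings of length $|e|=|\lambda(\beta_1)|$ in $\delta=s(\beta_1)$.
\end{proof}

From now on $Q$ has no oriented cycles and at least two vertices, and $\alpha$ is a real Schur root with all $\alpha_i>0$. Then $G=\prod\Gl(\alpha_i)/\dC^*$ acts freely on an open orbit $U$ of $V=\Rep(Q,\alpha)$, so we are in the situation of section \ref{sec:lattices}. Since $U\cong G$, the units on $U$ modulo constants form the character group $X$. So the weights of the equations $h_1,\ldots,h_r$ of the components of $D$ are a basis of $X$. Let $X^+$ be the monoid they generate, and $h^\lambda$ the monomial in the $h_j$ of weight $\lambda$. Then $\dC[V]^{G'}=\bigoplus_{\mu\in X^+}\dC h^\mu$.

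If $D$ is linear free, its reduced equation is the determinant of $\fg\to V$. Its weight is the character of $\det V^*$, that is,
\begin{equation}\label{eq:canonical}
\lambda(\beta)=\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle .
\end{equation}

\begin{definition}
Let $h=h^\lambda$ have zero set $D$. The weight system $w$ of $h$ consists of the numbers $\lambda(\beta)$, each repeated $(\alpha,\beta)$ times, where $\beta$ runs over the positive roots with $r_\alpha\beta<0$ and $\lambda(\beta)>0$.
\end{definition}

\begin{proposition}\label{prop:roots}
The weight system has $N=\sum\alpha_i-1$ entries $w_1,\ldots,w_N$, and their sum is $d=\deg h$. If $h$ is reduced, their greatest common divisor is $1$. Modulo $\dZ$ and counted with multiplicity, the numbers $a_i$ in \eqref{eq:b} are the fractions $j/w_i$ with $1\le i\le N$ and $0\le j<w_i$.
\end{proposition}

\begin{proof}
Let first $\lambda\in X^+$ be arbitrary, and $h=h^\lambda$. Equation \eqref{eq:b} still holds, with $\deg b=\deg h$ \cite[chapter 2]{Ki}. An element $a\in\widetilde A(\alpha)$ of weight $\lambda'$ acts on $\dC[V]^{G'}$ by $a(h^\mu)=P_a(\mu)h^{\mu+\lambda'}$, where $P_a$ is a polynomial. As $X^+$ is Zariski dense in $X\otimes\dC$, torsion elements act by zero. So $A(\alpha)$ acts.

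Let $a$ generate $A_\lambda$, and write $h=a\,p(s)$ with $p\in\cS$. Then $P_a(\mu)p(\mu)=1$ for all $\mu\in X^+$, so $p$ is constant. Thus $h$ generates $A_\lambda$. The root $\alpha$ is also a Schur root of the opposite quiver, whose representation space is $V^*$. The same argument, followed by a Fourier transformation in all arrows, shows that $h^*(\partial)$ generates $A_{-\lambda}$.

So $h^*(\partial)h$ is, up to a constant, the product in proposition \ref{prop:algebra}. Applying it to the powers of $h$, we see that $b(s)$ is a constant times a product of $m_l$ strings of length $|\lambda(\beta_l)|$ in $\lambda(\beta_l)s$, for $l=1,\ldots,\ell$. In particular
$$
\deg h^\lambda=\sum_lm_l|\lambda(\beta_l)|\qquad\text{for all }\lambda\in X^+ .
$$
The left hand side is additive in $\lambda$, so no function $\lambda\mapsto\lambda(\beta_l)$ takes both signs on $X^+$. None of them is identically zero, because $\beta_l$ is not proportional to $\alpha$.

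Now let $h$ have zero set $D$. Then every $h_j$ divides $h$, so $\lambda(\beta_l)\neq0$ for all $l$. We have $\lambda(m_l\alpha-\beta_l)=-\lambda(\beta_l)$. By \ref{def:roots}, $w$ therefore consists of the $|\lambda(\beta_l)|$ with multiplicities $m_l$, and it has $N$ entries. The roots of a string of length $e$ in $\pm es$ represent each class in $\frac1e\dZ/\dZ$ once, which gives the statement on the $a_i$.

Finally, by \ref{def:roots} a common divisor of the $w_i$ divides $\lambda$ in $X$. If $h$ is reduced, $\lambda$ is the sum of a basis of $X$, hence indivisible.
\end{proof}

\section{The mirror theorem}
\label{sec:mirror}

Let $w_1,\ldots,w_N$ be positive integers with sum $d$ and greatest common divisor $1$. Let $0=e_0\le\ldots\le e_{d-1}<1$ be the fractions $j/w_i$, $0\le j<w_i$, in increasing order. As in \cite{DS2}, put $\sigma_k=k-d\,e_k$. Write $\{\cdot\}$ for the fractional part. On the indices $k$ with $e_k=e$, the number $\sigma_k$ runs in steps of one from $\sum_i\{-w_ie\}$ to $N-1-\sum_i\{w_ie\}$. Together with the symmetry $e\mapsto1-e$, this gives
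\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_0=0,\qquad\sigma_{N-1}=N-1,\qquad0<\sigma_k<N-1\ \text{ for all other }k,\\
\sigma_k+\sigma_l=N-1\quad\text{if }k+l\equiv N-1 \bmod d .
\end{gathered}
\end{equation}

We regard $\dP(w)$ as an orbifold of dimension $N-1$. Its first Chern class is $dH$, where $H=c_1(\mathcal O(1))$. As $\dP(w)$ is Fano, the Novikov variable can be specialized to any $q\in\dC^*$, after choosing roots of $q$. The big orbifold quantum cohomology is then a formal Frobenius manifold, which we denote by $QH(\dP(w))_q$. Let $\circ$ be the product at its origin.

\begin{theorem}[{\cite[theorem 1.1, corollary 1.2]{CCLT}}]\label{thm:CCLT}
The powers $H^{\circ k}$, $0\le k<d$, form a basis of the orbifold cohomology of $\dP(w)$. The class $H^{\circ k}$ has age-shifted complex degree $\sigma_k$, and $H^{\circ d}=q/\prod w_i^{w_i}$.
\end{theorem}

We come to the main result.

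\begin{theorem}\label{thm:main}
Let $\alpha$ be a real Schur root of $Q$ as above, and let $D\subset\Rep(Q,\alpha)=\dC^n$ be the discriminant. Let $h$ be a semi-invariant with zero set $D$ and weight system $w=(w_1,\ldots,w_N)$, and let $f$ be generic. Put
$$
q=t\cdot h^*(f)\prod w_i^{w_i}/b_0 .
$$
\begin{enumerate}
\item The family $G_0(h,f)$ is isomorphic to the family of Brieskorn lattices of $u_1+\ldots+u_N$ on $\{u_1^{w_1}\cdots u_N^{w_N}=q\}$, with the connection twisted by $\kappa\,d\theta/\theta$ for some $\kappa\in\dZ$.
\item Let $D$ be linear free, $h$ reduced and $t\neq0$. Then $G_0$ has a good basis with
$$
\nu_k=\frac{n-N}{2}+\sigma_k .
$$
In particular the smallest spectral number $\nu_0$ is simple. This basis satisfies the hypothesis on $S$ in theorem \ref{thm:dGMS}. The Frobenius manifold of $f_{|D_t}$ defined by a suitable constant multiple of $\omega_0$ is isomorphic to $QH(\dP(w))_q$.
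\end{enumerate}
\end{theorem}

\begin{proof}
1. Section \ref{sec:lattices} applies to the torus $(\dC^*)^N$ acting on $\dC^N$, the monomial $\prod u_i^{w_i}$ and the linear form $\sum u_i$. Here $b(s)=\prod_i\prod_{j=1}^{w_i}(w_is+j)$. By proposition \ref{prop:roots}, this pair and the pair $(h,f)$ have the same $a_i$ modulo $\dZ$. The definition of $q$ makes the right hand sides of \eqref{eq:hyp} agree. By \ref{def:good}, the two lattices have good bases with the same $e_k$. Matching these bases gives an $\cR$-linear isomorphism which shifts the degrees by an integer $\kappa$. Now apply \eqref{eq:hom}.

2. Here $d=n$, and the $w_i$ have greatest common divisor $1$. Take the good basis with $0\le e_k<1$ for $0\le k<n$. Then $\nu_k=\nu_0+\sigma_k$. Put $S_{kl}=S(\omega_k,\omega_l)$ for $k,l\in\dZ$. By \eqref{eq:good}, the flatness of $S$ means that
\begin{equation}\label{eq:flat}
(\theta\partial_\theta-\nu_k-\nu_l)S_{kl}=-\frac n\theta\,(S_{k+1,l}-S_{k,l+1}).
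\end{equation}
Hence $\Delta=\det(S_{kl})_{0\le k,l<n}$ satisfies $\theta\partial_\theta\Delta=2(\sum\nu_k)\Delta$. As $S$ is non-degenerate, $\Delta$ is a non-zero multiple of $\theta^{n(n-1)}$. By \eqref{eq:sigma} we have $2\sum\sigma_k=n(N-1)$. Therefore $\nu_0=(n-N)/2$.

We determine $S$ as in \cite[section 4]{DS2}. We claim that $\deg_\theta S_{kl}\le\nu_k+\nu_l$. Suppose not. Among the pairs for which the excess $\deg_\theta S_{kl}-\nu_k-\nu_l$ is maximal, choose one with $\nu_k+\nu_l$ maximal; this is possible by periodicity. By \eqref{eq:flat}, one of $S_{k+1,l}$ and $S_{k,l+1}$ has larger degree than $S_{kl}$, say the first. Since $\nu_{k+1}\le\nu_k+1$, its excess is maximal too, and $\nu_{k+1}=\nu_k+1$. This contradicts the choice of $(k,l)$.

For $0\le l<n$, the polynomial $S_{0l}$ is thus divisible by $\theta^{n-1}$ and has degree at most $n-N+\sigma_l$. By \eqref{eq:sigma} it vanishes unless $l=N-1$, and $S_{0,N-1}=\gamma\theta^{n-1}$ with $\gamma\in\dC$. Let $\varphi(j)$ be the coefficient of $\omega_{N-1}$ when $\omega_j$ is written in the basis $\omega_0,\ldots,\omega_{n-1}$ of $G_{0,t}$. By the last line of \eqref{eq:sigma}, the family $\gamma\varphi(k+l)\theta^{n-1}$ solves \eqref{eq:flat}. It agrees with $S_{kl}$ for $k=0$, and \eqref{eq:flat} determines row $k+1$ from row $k$. Hence
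$$
S_{kl}=\gamma\,\varphi(k+l)\,\theta^{n-1},\qquad\gamma\neq0 .
$$
So theorem \ref{thm:dGMS} applies, with primitive form $\omega_0$.

It remains to compare the initial data. Consider the map $\omega_k\mapsto(-H)^{\circ k}$ from $G_{0,t}/\theta G_{0,t}$ to the orbifold cohomology of $\dP(w)$. By theorem \ref{thm:CCLT} we have $(-H)^{\circ n}=ct$, so this formula is consistent for all $k\ge0$, and it defines an isomorphism. The map sends $\omega_0$ to the unit. It sends $\omega_k$ to a class of degree $\sigma_k=\nu_k-\nu_0$. It transforms $\omega_k\mapsto-n\,\omega_{k+1}$ into quantum multiplication by $c_1=nH$, which is the Euler multiplication at the origin.

The orbifold Poincar\'e pairing of $(-H)^{\circ k}$ and $(-H)^{\circ l}$ equals that of $(-H)^{\circ(k+l)}$ and $1$. Pairing with $1$ vanishes in all degrees except $N-1$, and by \eqref{eq:sigma} this degree is spanned by $H^{\circ(N-1)}$. So the Poincar\'e pairing is a non-zero multiple of $\varphi(k+l)$, and it equals $g$ after rescaling the good basis. The initial data therefore coincide. The Euler multiplication has $n$ distinct eigenvalues, so the two Frobenius manifolds are isomorphic.
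\end{proof}

\section{Consequences and examples}
\label{sec:examples}

The first consequence explains the observation from \cite{Se1} recalled in the introduction.

\begin{corollary}
For a quiver linear free divisor, the spectrum at infinity of $f_{|D_t}$ is the list of degrees of the orbifold cohomology of $\dP(w)$, shifted by $k=(n+1-\sum\alpha_i)/2$. The untwisted sector contributes the block $k,k+1,\ldots,n-1-k$. It corresponds to the integer roots of $b_h$.
\end{corollary}

\begin{proof}
Combine theorems \ref{thm:dGMS}, \ref{thm:CCLT} and \ref{thm:main}. The untwisted sector is given by the $N$ indices $j$ with $e_j=0$.
\end{proof}

\noindent\textbf{Examples of mirrors:} For the star quiver $\star_m$, the centre has dimension $m-1$ and receives arrows from $m$ vertices of dimension one. Reflecting at the centre gives the weight $m$ with multiplicity $m-2$. Reflecting next at the outer vertices gives $m$ times the weight $1$.

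For the highest root $\alpha$ of a Dynkin quiver, we have $(\alpha,\beta)\in\{0,1\}$ for all other positive roots $\beta$. So each unordered decomposition $\alpha=\beta+\gamma$ into positive roots contributes one weight, namely $|\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle|$. We orient all arrows towards the branch vertex. For $E_6$, the form $-\lambda$ from \eqref{eq:canonical} takes the value $6$ at the branch vertex, $-3$ on the short arm and $-2$ at the other vertices. The ten decompositions are represented by the simple root of the short arm and by nine roots with values $3-2(i+j)$, $0\le i,j\le2$. The same enumeration gives the other entries of table \ref{tab}. For $\star_m$, $D_m$ and $E_6$, the fractions $j/w_i$ agree modulo $\dZ$ with the roots listed in \cite[table 1]{Se1}.

\begin{table}[h]
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\textbf{quiver}&n&\textbf{mirror}&\textbf{dimension of the mirror}\\ \hline
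\text{tree},\ \alpha=(1,\ldots,1)&n&\dP^{n-1}&n-1\\
\star_m&m(m-1)&\dP(1^m,m^{m-2})&2m-3\\
D_m&4m-10&\dP(1^{m-1},3^{m-3})&2m-5\\
E_6&22&\dP(1^5,3^4,5)&9\\
E_7&46&\dP(1^6,3^6,5^3,7)&15\\
E_8&118&\dP(1^7,3^8,5^6,7^4,9^2,11)&27
\end{array}
$$
\caption{Mirrors of quiver linear free divisors. Exponents denote repeated weights.}
\label{tab}
\end{table}

\noindent\textbf{Remark:} Theorem \ref{thm:main} does not extend to all reductive linear free divisors. The discriminant of binary cubics has $b_h(s)=(s+\frac56)(s+1)^2(s+\frac76)$, see \cite[table 1]{Se1}. So $\omega$ itself starts a good basis, with $(e_k)=(-\frac16,0,0,\frac16)$ and $(\nu_k)=(\frac23,1,2,\frac73)$. For any choice of primitive form, the largest and smallest degrees differ by $\frac53$. For the quantum cohomology of a compact orbifold this difference is the dimension, an integer.

\medskip

We end with the fibre at $t=0$. Lemma \ref{lem:contig} uses $t^{-1}$, and at $t=0$ the roots of $b_h$ themselves become visible. Let $D$ be any reductive linear free divisor. The module $L$ from the proof of proposition \ref{prop:cyclic} is the lattice $G_0(\log D)$ of \cite{Se1}, and $L/tL$ is the logarithmic Brieskorn lattice. Its spectrum at $\theta=0$ is the list of jumps of the filtration induced on $L/(t,\theta)L$ by the decreasing $V$-filtration at $\theta=0$. At the end of \cite{Se1}, Sevenheck asked for the range of this spectrum and for its relation to the roots of $b_h$.

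\begin{proposition}
Let $\rho_0\le\ldots\le\rho_{n-1}$ be the roots of $b_h$. The spectrum at $\theta=0$ of the logarithmic Brieskorn lattice consists of the numbers $j+n(\rho_j+1)$, $0\le j<n$.
\end{proposition}

\begin{proof}
Put $y=-n\Theta/\theta$ and $c_j=n(\rho_j+1)$. By the proof of proposition \ref{prop:cyclic}, the part of degree $j$ of $(L/tL)[\theta^{-1}]$ is $\theta^j\,\dC[y]/\prod_i(y-c_i)$. The lattice meets it in the classes of polynomials of degree at most $j$. By \eqref{eq:hom}, $\theta\nabla_\theta$ acts on it as $j+y$. So the $V$-order of $\theta^jp(y)$ is $j$ plus the smallest $c_i$ at which $p$ has a non-zero component.

For $0\le j<n$, the part of degree $j$ of $L/(t,\theta)L$ is one-dimensional. Its jump is the maximum of these orders over all monic $p$ of degree $j$. The polynomial $\prod_{i<j}(y-c_i)$ has no component at eigenvalues smaller than $c_j$. Removing the component at $c_j$ as well would require degree at least $j+1$. So the maximum is $j+c_j$.
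\end{proof}

This spectrum and $b_h$ therefore determine each other. The roots of $b_h$ lie in $(-2,0)$ and are symmetric around $-1$ \cite{GS}. So the spectrum lies in $(-n,2n-1)$ and is symmetric around $\frac{n-1}2$, as conjectured in \cite{Se1}; compare the duality theorem of \cite{Se2}. For $\star_3$ the formula gives $(-2,1,2,3,4,7)$, in agreement with the computation in \cite{Se1}.

\end{document}
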